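\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sA}{s\mathcal{A}_{\F}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[On Turner's Theorem]{On Turner's Theorem for Simplicial Algebras with Vanishing Andr\'e-Quillen Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J. M. Turner's theorem that a bounded simplicial commutative algebra with finite Andr\'e-Quillen homology, augmented over a field of positive characteristic, is a complete intersection. The proof is a connectivity count with symmetric powers. It uses no Poincar\'e series, homotopy operations or spectral sequences, and it needs no finite-type hypothesis. We also show that the converse, as first stated, needs a correction, and we prove the corrected form.
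\end{abstract}

\maketitle

\section{Introduction}

D. Quillen conjectured in \cite{Qui2} that an algebra of finite type and finite flat dimension over a Noetherian ring is locally a complete intersection once its Andr\'e-Quillen homology $D_*$ vanishes in high degrees. L. Avramov proved this in \cite{Avr}, and B. Briggs and S. Iyengar gave another proof in \cite{BI}. In \cite{Tur1}, J. M. Turner found a version for simplicial algebras over a field of positive characteristic. Our purpose is to give an elementary proof of his theorem.

Let $\sA$ be the category of simplicial commutative algebras augmented over a field $\F$. For $A$ in $\sA$, write $H^Q_*(A)=D_*(A|\F;\F)$, and let $\hat A$ be the completion of a cofibrant model of $A$ at its augmentation ideal. The following terms come from \cite{Tur1}.

\begin{definition}\label{def}
An object $A$ of $\sA$ is
\begin{itemize}
\item[(1)] {\bf bounded} if $\pi_sA=0$ for $s\gg0$, and {\bf connected} if $\pi_0A=\F$;
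\item[(2)] {\bf finite} if $\bigoplus_sH^Q_s(A)$ is finite dimensional;
\item[(3)] a {\bf complete intersection} if there is a cofibration sequence $P\to A\to C$ in $Ho(\sA)$ in which $P$ is a polynomial algebra and $\hat C$ is the suspension $\Sigma R$ of a regular algebra $R$.
\end{itemize}
\end{definition}

We read ``regular'' as it is used in Section 4 of \cite{Tur1}. All that matters here is that polynomial algebras are regular, and that a regular $R$ has $H^Q_s(R)=0$ for $s>0$.

The substance of this paper is the following vanishing theorem, in which no group is assumed to be finite dimensional.

\begin{theorem}\label{van}
Suppose that $\F$ has characteristic $p>0$ and that $A$ in $\sA$ satisfies $H^Q_s(A)=0$ for $s\gg0$. If $A$ or $\hat A$ is bounded, then $H^Q_s(A)=0$ for all $s\geq2$.
\end{theorem}

From it we obtain Turner's theorem.

\begin{theorem}\label{main}
Suppose that $\F$ has characteristic $p>0$ and that $A$ in $\sA$ is finite.
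\begin{itemize}
\item[(1)] If $A$ is bounded, then $A$ is a complete intersection.
\item[(2)] $A$ is a complete intersection if and only if $\hat A$ is bounded.
\item[(3)] Assume that $A$ is connected, or that $A\simeq\hat A$, or that $\pi_0A$ is a Noetherian local ring over which each $\pi_sA$ is finitely generated. Then $A$ is a complete intersection if and only if $A$ is bounded.
\end{itemize}
\end{theorem}

Theorem 1.4 of \cite{Tur1} asserts (1) and its converse with no further assumption. In that generality the converse is false, as the example at the end of Section 4 shows, and (2) and (3) take its place. The published version \cite{Tur2} treats connected algebras, which the example does not affect.

\begin{corollary}
Let $R\to T\to\F$ be homomorphisms of arbitrary commutative rings, where $\F$ is a field of positive characteristic. If $\Tor^R_s(T,\F)$ and $D_s(T|R;\F)$ vanish for $s\gg0$, then $D_s(T|R;\F)=0$ for $s\geq2$.
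\end{corollary}

{\em Proof.} Take a free simplicial resolution $P$ of the $R$-algebra $T$ and put $A=P\otimes_R\F$. Then $\pi_*A=\Tor^R_*(T,\F)$ and $H^Q_*(A)=D_*(T|R;\F)$, so Theorem \ref{van} applies. \hfill $\Box$
\bigskip

The proof in \cite{Tur1,Tur2} compares Poincar\'e series along a tower of cofibrations. It rests on several spectral sequences, on H. Cartan's work on the homology of Eilenberg-MacLane spaces, and on the asymptotic estimates of J.-P. Serre \cite{Ser} and Y. Umeda \cite{Ume}.

Turner later introduced a second approach \cite{Tur3}. One maps $A$ to the free algebra $S(n)$ on a top homology class, and shows that certain iterated homotopy operations on this class survive Quillen's spectral sequence. He did this for $p=2$, using Adem relations. T. Sch\"urg \cite[Theorem 3.5]{Sch} has recently done it for all $p$, when $n\geq3$ and $A$ is connected, of finite type, and has $\pi_1A=0$. (He also credits Liu with an extension of Turner's method to all $p$.) Sch\"urg's argument is the closest to ours, and the credit for the outline belongs to him and to Turner. The map to $S(n)$ and the degrees $n+2q-2$, for $q$ a power of $p$, occur in both papers. The use of the connectivity of the $2q$-th power of the augmentation ideal, and of d\'ecalage to estimate it, is in \cite{Sch}.

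The present proof differs in three respects.
\begin{itemize}
\item[(a)] It has no homotopy operations. In \cite{Sch} a word of operations is lifted, letter by letter, through a derived adic filtration, and is shown to be non-zero by a basis theorem of Fu and Nuiten. Here the lifting is one connectivity count (Proposition \ref{key}), and the non-vanishing comes from the additivity of $v\mapsto v^q$ (Lemma \ref{frob}).
\item[(b)] Powers of the augmentation ideal are estimated by an induction on cells (Lemma \ref{powers}), which needs no convergence theorem and allows $\pi_1A\neq0$. The last point is needed for Turner's theorem, because killing $\pi_1$ need not preserve boundedness.
\item[(c)] The count is made in a subalgebra with finitely many cells. This disposes of $\pi_0A$ and of all finiteness hypotheses at once.
\end{itemize}
No result of \cite{Tur1,Tur2,Tur3,Sch} is used.

\subsection*{Organization of this paper}

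Section 2 fixes notation and gives two connectivity estimates. Section 3 constructs maps to sphere algebras. Section 4 translates Definition \ref{def} (3) into homology and treats the converse statements. The characteristic enters only in Section 5, where both theorems are proved. The proof of Theorem \ref{van} is independent of Section 4.

\section{Symmetric Powers and Cellular Algebras}

The normalization $N$, given by $N_jV=\bigcap_{i>0}\ker d_i$ and $\partial=d_0$, is an exact equivalence from simplicial vector spaces to non-negative chain complexes, and $\pi_*V=H_*(NV)$. Call $V$ {\em $r$-connective} if $\pi_jV=0$ for $j<r$. By the Eilenberg-Zilber and K\"unneth theorems, connectivities add under tensor product. A weak equivalence of simplicial vector spaces is a homotopy equivalence. It is therefore preserved by the symmetric, exterior and divided powers $S^m$, $\Lambda^m$ and $\Gamma^m$, applied degreewise \cite{Dold}.

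For a vector space $V$, let $K(V,n)$ be the simplicial vector space whose normalization is $V$ placed in degree $n$. The {\em sphere algebra} and its completion are
$$
S(V,n)=\bigoplus_{m\geq0}S^mK(V,n),\qquad \hat S(V,n)=\prod_{m\geq0}S^mK(V,n).
$$
When $V=\F$ we write $K(n)$, $S(n)$ and $\hat S(n)$. The next lemma is the classical d\'ecalage formula \cite[I.4.3.2.1]{Ill}. We recall its proof.

\begin{lemma}\label{dec}
Let $m\geq1$.
\begin{itemize}
\item[(1)] The homotopy of $S^mK(V,1)$ is $\Lambda^mV$, concentrated in degree $m$.
\item[(2)] For $n\geq2$ we have $\pi_jS^mK(n)\cong\pi_{j-2m}\Gamma^mK(n-2)$. In particular, $S^mK(n)$ is $(n+2m-2)$-connective.
\end{itemize}
\end{lemma}

{\em Proof.} Put $K=K(V,e)$ and $K'=K(V,e+1)$, and choose an exact sequence $0\to K\to D\to K'\to0$ with $D$ contractible. It gives exact Koszul complexes
\begin{gather*}
0\to\Lambda^mK\to\Lambda^{m-1}K\otimes S^1D\to\cdots\to S^mD\to S^mK'\to0,\\
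0\to\Gamma^mK\to\Gamma^{m-1}K\otimes\Lambda^1D\to\cdots\to\Lambda^mD\to\Lambda^mK'\to0.
\end{gather*}
In each, the $m$ middle terms are contractible. Hence $\pi_jS^mK'\cong\pi_{j-m}\Lambda^mK$ and $\pi_j\Lambda^mK'\cong\pi_{j-m}\Gamma^mK$, and both formulas follow. For the last claim, note that $\Gamma^mK(n-2)$ is zero in degrees below $n-2$. \hfill $\Box$
\bigskip

For $A$ in $\sA$, let $I=IA$ be the augmentation ideal and put $QA=I/I^2$. Call $A$ {\em cellular} if it is given a set of elements $z\in I_{|z|}$, its {\em cells}, such that each $A_j$ is the polynomial algebra on the elements $\sigma^*z$. Here $z$ runs over the cells and $\sigma$ over the monotone surjections $[j]\to[|z|]$. The faces of a cell involve only finitely many cells, all of lower dimension. So $A$ is the directed union of its simplicial subalgebras generated by finitely many cells.

We use the following standard facts (see \cite{And}, \cite{Qui1} and \cite{Qui2}). Cellular algebras are cofibrant. Every object has a cellular model, and a connected object has one without $0$-cells. For cellular $A$ we have
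$$
H^Q_*(A)=\pi_*QA,\qquad I^m/I^{m+1}=S^mQA,\qquad \hat A=\varprojlim A/I^m.
$$
A cofibration sequence gives a long exact transitivity sequence in $H^Q_*$. Also $\Sigma S(V,0)\simeq S(V,1)$. Finally, there is the Milnor sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1\pi_{j+1}(A/I^m)\to\pi_j\hat A\to\varprojlim\pi_j(A/I^m)\to0.
\end{equation}

\begin{lemma}\label{powers}
Let $B$ be cellular with $c<\infty$ cells, none of dimension $0$, and let $I=IB$. Then $I^m$ is both $m$-connective and $(2m-c)$-connective.
\end{lemma}

{\em Proof.} Put $I^m=B$ for $m\leq0$, in which case the claim is empty. We induct on $c$, the case $c=0$ being clear.

Let $z$ be a cell of the largest dimension $e$. The other cells generate a cellular subalgebra $B'$, with augmentation ideal $J$. A simplicial operator sends each variable $\sigma^*z$ either to another such variable or into $J$. So the degree in these variables defines an increasing exhaustive filtration of $I^m$ by simplicial subspaces, with quotients
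$$
J^{m-a}\otimes S^aK(e),\qquad a\geq0.
$$
By induction, the first factor is $(m-a)$-connective and $(2m-2a-c+1)$-connective. By Lemma \ref{dec}, the second is $a$-connective and $(2a-1)$-connective. (For $e=1$, use that $\Lambda^a\F=0$ when $a\geq2$.) Adding these bounds gives the claim for each quotient, and hence for $I^m$. \hfill $\Box$
\bigskip

{\bf Note.} The first bound is a case of Quillen's theorem \cite[6.12]{Qui2}. It passes to directed unions, so it holds for every cellular algebra without $0$-cells. By (\ref{milnor}), it follows that $A\simeq\hat A$ whenever $A$ is connected.

\section{Maps to Sphere Algebras}

Given a map $f:A\to\hat S(V,n)$ in $\sA$, let $f_m:I\to S^mK(V,n)$ be its $m$-th component. Since $f$ is multiplicative,
\begin{equation}\label{comp}
f_m(I^{m+1})=0,\qquad f_m(x_1\cdots x_m)=f_1(x_1)\cdots f_1(x_m)\quad(x_i\in I).
\end{equation}
We call the map $QA\to K(V,n)$ induced by $f_1$ the {\em linear part} of $f$. The following is standard obstruction theory (compare \cite[Lemma 3.2]{Sch}), which we carry out by hand.

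\begin{lemma}\label{lift}
Let $A$ be cellular, with $H^Q_s(A)=0$ for $s>n$. Then every map $g:QA\to K(V,n)$ of simplicial vector spaces is the linear part of a map $A\to\hat S(V,n)$.
\end{lemma}

{\em Proof.} Let $T_m$ be the quotient of $S(V,n)$ by the symmetric powers above the $m$-th. Then $g$ defines an algebra map $A\to T_1$. It suffices to lift a given map $A\to T_{m-1}$ to $T_m$, for $m\geq2$. Equivalently, we must find a section of the projection from $E=A\times_{T_{m-1}}T_m$ to $A$.

The kernel $M=S^mK(V,n)$ of this projection is annihilated by $IE$. In each degree the projection has a section, because $A_j$ is polynomial. Hence $M\cap(IE)^2=0$, and
$$
0\to M\to QE\to QA\to0
$$
is exact. The connecting maps $\pi_{s+1}QA\to\pi_sM$ vanish, since the source is zero for $s\geq n$ and the target is zero for $s<n$. As we are over a field, the sequence splits. Choose a simplicial complement to $M$ in $QE$, and let $U$ be its preimage in $IE$. Then $U$ contains $(IE)^2$, so $\F\oplus U$ is a simplicial subalgebra of $E$. It is complementary to $M$, so it maps isomorphically onto $A$. \hfill $\Box$

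\section{Homology and Boundedness of Complete Intersections}

The results of this section hold in any characteristic.

\begin{proposition}\label{ci}
An object $A$ of $\sA$ is a complete intersection if and only if $H^Q_s(A)=0$ for $s\geq2$. In that case the algebra $R$ in Definition \ref{def} may be taken to be polynomial.
\end{proposition}

{\em Proof.} Suppose the vanishing holds, and put $V_i=H^Q_i(A)$. Lifting a basis of $V_0$ to $I_0$ gives a map $S(V_0,0)\to A$. Let $C$ be a cellular model of its cofibre. By transitivity, $H^Q_*(C)$ is $V_1$ concentrated in degree $1$, so there is a weak equivalence $g:QC\to K(V_1,1)$. By Lemma \ref{lift}, $g$ is the linear part of a map $C\to\hat S(V_1,1)$. On the quotients of the adic filtrations, this map induces the weak equivalences $S^mg$. By the five lemma, (\ref{milnor}), and the Note in Section 2,
$$
\hat C\simeq\hat S(V_1,1)\simeq S(V_1,1)\simeq\Sigma S(V_1,0).
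$$

Conversely, let $P\to A\to C$ be as in Definition \ref{def}, with $C$ cellular. Then $H^Q_s(\hat C)\cong H^Q_{s-1}(R)=0$ for $s\geq2$. Choose a trivial fibration $C'\to\hat C$ with $C'$ cofibrant, and lift $C\to\hat C$ to $C'$. Applying $Q$ to
$$
C\to C'\to\hat C\to C/(IC)^2
$$
shows that $QC$ is a retract of $QC'$. Thus $H^Q_s(C)=0$ for $s\geq2$, and transitivity gives the same for $A$. \hfill $\Box$

\begin{proposition}\label{conv}
Suppose that $H^Q_s(A)=0$ for $s\geq2$ and that $h=\dim H^Q_1(A)$ is finite. Then:
\begin{itemize}
\item[(1)] $\pi_j\hat A=0$ for $j>h$;
\item[(2)] under any of the assumptions in Theorem \ref{main} (3), $\pi_jA=0$ for $j>h$.
\end{itemize}
\end{proposition}

{\em Proof.} Take $A$ cellular, and put $V_i=H^Q_i(A)$.

(1) We have $QA\simeq K(V_0,0)\oplus K(V_1,1)$. By Lemma \ref{dec} (1), $\pi_jS^mQA\cong S^{m-j}V_0\otimes\Lambda^jV_1$, which is zero for $j>h$. Hence $\pi_j(A/I^m)=0$ for $j>h$ and all $m$. Now apply (\ref{milnor}).

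(2) In the first two cases $A\simeq\hat A$, and (1) applies. In the third, choose $a_1,\ldots,a_e$ in $I_0$ that lift a basis of $V_0=\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $\pi_0A$. Let $C(i)$ be the cofibre of the map $S(\F^i,0)\to A$ given by $a_1,\ldots,a_i$, so that $C(0)=A$. There are long exact sequences
$$
\cdots\to\pi_jC(i-1)\xrightarrow{a_i}\pi_jC(i-1)\to\pi_jC(i)\to\pi_{j-1}C(i-1)\to\cdots.
$$
They show that every $\pi_jC(i)$ is finitely generated over $\pi_0A$. By Nakayama's lemma, $\pi_jC(i)=0$ therefore implies $\pi_jC(i-1)=0$. So it is enough to show that $\pi_jC(e)=0$ for $j>h$. The $a_i$ generate $\mathfrak m$, so $C(e)$ is connected. Its homology is $V_1$ concentrated in degree $1$, and the connected case applies. \hfill $\Box$
\bigskip

{\em Example.} A finite complete intersection need not be bounded, even if it is local in each degree. Consider the trivial square-zero extension
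$$
A=\F[u]_{(u)}\oplus\bigoplus_{j\geq1}K(\F(u),j).
$$
Each $A_j$ is flat over $\F[u]$, and $A/uA=\F$. So $\F[u]\to A\to\F$ is a cofibration sequence. It follows that $A$ is a complete intersection, with $R=\F$, and that $H^Q_*(A)$ is $\F$ concentrated in degree $0$. But $\pi_jA=\F(u)$ for every $j\geq1$.

\section{The Bottom Homotopy of a Symmetric Power}

From now on $\F$ has characteristic $p>0$. This is used only to show that the bound in Lemma \ref{dec} (2) is attained infinitely often.

\begin{lemma}\label{frob}
If $n\geq2$ and $q$ is a power of $p$, then $\pi_{n+2q-2}S^qK(n)\neq0$.
\end{lemma}

{\em Proof.} The group commutes with extension of scalars, so assume $\F=\F_p$. For a finite dimensional space $W$, the map $v\mapsto v^q$ is then a natural linear injection $W^*\to S^q(W^*)$. Its dual is a natural surjection $\Gamma^qW\to W$. We obtain a surjection $\Gamma^qK(n-2)\to K(n-2)$. Both sides are zero in degrees below $n-2$, so this map is onto on $\pi_{n-2}$. Now apply Lemma \ref{dec} (2). \hfill $\Box$
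\bigskip

Here is the main step.

\begin{proposition}\label{key}
Let $B$ be cellular with $c<\infty$ cells, none of dimension $0$. Let $n\geq2$, and let $f:B\to\hat S(n)$ be a map whose linear part is non-zero on $\pi_n$. Then $f$ is non-zero on $\pi_{n+2q-2}$ for every power $q$ of $p$ with $2q\geq n+c$.
\end{proposition}

{\em Proof.} Put $I=IB$ and $t=n+2q-2$. By hypothesis there is an $x$ in $N_nI$ such that $f_1(x)\neq0$ and $y=\partial x$ lies in $N_{n-1}I^2$. If $n=2$, we arrange that $y=0$ by subtracting from $x$ an element of $N_2I^2$. This is possible because $\pi_1I^2=0$, by Lemma \ref{powers}.

Let $Y\subset X\subset I$ be the simplicial subspaces with $NY=\F y$ and $NX=\F x+\F y$. Then $Y\subset I^2$, and $f_1$ identifies $X/Y$ with $K(n)$. Either $Y=0$, or $Y\cong K(n-1)$ and $n\geq3$.

Multiplication in $B$ sends $S^qX$ into $I$ and $S^qY$ into $I^{2q}$. By (\ref{comp}), the composite
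$$
\rho:\ S^qX/S^qY\longrightarrow I/I^{2q}\xrightarrow{\ f_q\ }S^qK(n)
$$
is defined, and it is the surjection induced by $X\to X/Y$. Filtering by the number of factors from $Y$, we see that $\ker\rho$ has a finite filtration with quotients
$$
S^iY\otimes S^{q-i}K(n),\qquad 0<i<q.
$$
These vanish if $Y=0$. Otherwise, by Lemma \ref{dec} (2), their connectivity is at least
$$
(n+2i-3)+(n+2q-2i-2)=t+(n-3)\geq t.
$$
Thus $\pi_{t-1}\ker\rho=0$, and $\rho$ is onto on $\pi_t$. Hence so is $f_q:I/I^{2q}\to S^qK(n)$.

By Lemma \ref{powers}, $I^{2q}$ is $(4q-c)$-connective, and $4q-c\geq t$. So $I\to I/I^{2q}$ is also onto on $\pi_t$. Therefore $f_q$ maps $\pi_tI$ onto $\pi_tS^qK(n)$, which is non-zero by Lemma \ref{frob}. \hfill $\Box$
\bigskip

{\em Proof of Theorem \ref{van}.} Take $A$ cellular, and let $E$ be one of $A$ and $\hat A$ that is bounded. Suppose the conclusion fails, and let $n\geq2$ be the largest integer with $H^Q_n(A)\neq0$. Choose a map $g:QA\to K(n)$ that is non-zero on $\pi_n$. By Lemma \ref{lift}, $g$ is the linear part of a map $f:A\to\hat S(n)$, and $f$ extends to $\hat A$ by (\ref{comp}).

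Homotopy commutes with directed unions. So $g$ is non-zero on $\pi_nQB$ for some simplicial subalgebra $B$ generated by finitely many cells of $A$. Let $a_1,\ldots,a_e$ be the $0$-cells of $B$, regarded in every degree through their degeneracies. The map $f$ kills them, since $\hat S(n)_0=\F$. We obtain maps
$$
B/(a_1,\ldots,a_e)\longrightarrow E/(a_1,\ldots,a_e)\longrightarrow\hat S(n).
$$
The first algebra is cellular on the remaining cells of $B$, and the linear part of the composite is non-zero on $\pi_n$. By Proposition \ref{key}, the composite is non-zero on homotopy in arbitrarily large degrees. So the middle algebra is unbounded.

On the other hand, each $E_j$ is a polynomial algebra, or the completion of one, and the $a_i$ are among its variables. Writing $E(i)=E/(a_1,\ldots,a_i)$, we therefore have exact sequences
$$
0\to E(i-1)\xrightarrow{a_i}E(i-1)\to E(i)\to0.
$$
Since $E(0)=E$ is bounded, so is $E(e)$. This is a contradiction. \hfill $\Box$
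\bigskip

{\em Proof of Theorem \ref{main}.} If $A$ or $\hat A$ is bounded, then $A$ is a complete intersection by Theorem \ref{van} and Proposition \ref{ci}. This proves (1) and one direction of each of (2) and (3). The other directions follow from Propositions \ref{ci} and \ref{conv}. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{And} M. Andr\'e, {\em Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem{Avr} L. L. Avramov, {\em Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem{BI} B. Briggs and S. B. Iyengar, {\em Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. 36 (2023); arXiv:2010.13314.

\bibitem{Dold} A. Dold, {\em Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958), 54--80.

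\bibitem{Ill} L. Illusie, {\em Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Qui1} D. Quillen, {\em Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{Qui2} D. Quillen, {\em On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{Sch} T. Sch\"urg, {\em Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208 (2026).

\bibitem{Ser} J.-P. Serre, {\em Cohomologie modulo 2 des complexes d'Eilenberg-MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{Tur1} J. M. Turner, {\em On simplicial commutative rings with vanishing Andr\'e-Quillen homology}, arXiv:alg-geom/9707018 (1997).

\bibitem{Tur2} J. M. Turner, {\em On simplicial commutative algebras with vanishing Andr\'e-Quillen homology}, Invent. Math. 142 (2000), 547--558; arXiv:math/0201065.

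\bibitem{Tur3} J. M. Turner, {\em Nilpotency in the homotopy of simplicial commutative algebras}, arXiv:math/0201064 (2002).

\bibitem{Ume} Y. Umeda, {\em A remark on a theorem of J.-P. Serre}, Proc. Japan Acad. 35 (1959), 563--566.

\end{thebibliography}

\end{document}
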